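\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\Xx}{\mathcal{X}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Li}{Li}

\begin{document}

\title{Large values of the shifted-prime divisor function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\omega^*(n)$ be the number of primes $p$ with $p-1\mid n$. Fan and Pollack showed that $\log\omega^*(n)>c\log n/\log\log n$ infinitely often, with $c=0.6736\log 2$, and with $c=\log\frac{1+\sqrt5}{2}+o(1)$ under GRH. We sharpen both statements, to
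\begin{align*}
\omega^*(n)&>\exp\left(0.6793\log 2\cdot\frac{\log n}{\log\log n}\right)\quad\text{(without GRH)},\\
\omega^*(n)&>\exp\left(\log\frac{1+\sqrt5}{2}\cdot\frac{\log n}{\log\log n-1.3235}\right)\quad\text{(with GRH)}.
\end{align*}
Each holds for more than $x^{1/4}$ integers $n\le x$, for all large $x$. We also determine the frequency of large values of $\omega^*$ in a wide range, and we show that a leading constant above $\log\frac{1+\sqrt5}{2}$ would produce infinitely many primes in an explicit set with at most $x^{1/2-\delta}$ elements up to $x$.
\end{abstract}

\maketitle

\section{Introduction}
The shifted-prime divisor function is defined by
\[\omega^*(n):=\#\{p\text{ prime}: p-1\mid n\}.\]
It is bounded by the divisor function $\tau(n)$, so that $\log\omega^*(n)\le(\log2+o(1))\log n/\log\log n$. The search for large values began with Prachar \cite{Pra}, who found infinitely many $n$ with $\log\omega^*(n)\gg\log n/(\log\log n)^2$. Adleman, Pomerance and Rumely \cite{APR} reached the correct order $\log n/\log\log n$, and they conjectured that the constant $\log 2$ is attained. Fan and Pollack \cite{FP} proved that
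\begin{equation}\label{eq:FP1}
\omega^*(n)>\exp\left(0.6736\log2\cdot\frac{\log n}{\log\log n}\right)
\end{equation}
infinitely often. They also showed that the Generalized Riemann Hypothesis for Dirichlet $L$-functions (GRH) gives infinitely many $n$ with
\begin{equation}\label{eq:FP2}
\omega^*(n)>\exp\left((\log\Phi+o(1))\frac{\log n}{\log\log n}\right),\qquad\Phi:=\frac{1+\sqrt5}{2}.
\end{equation}
For comparison, $\log\Phi/\log2=0.6942\ldots$. Our first theorem strengthens each of these estimates.

\begin{thm}\label{thm:main}
For every sufficiently large $x$, at least $x^{0.288}$ integers $n\le x$ satisfy
\begin{equation}\label{eq:main1}
\omega^*(n)>\exp\left(0.6793\log2\cdot\frac{\log x}{\log\log x}\right).
\end{equation}
Under GRH, for every sufficiently large $x$, at least $x^{0.276}$ integers $n\le x$ satisfy
\begin{equation}\label{eq:main2}
\omega^*(n)>\exp\left(\log\Phi\cdot\frac{\log x}{\log\log x-1.3235}\right).
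\end{equation}
\end{thm}

A little below these thresholds we can count the large values, up to a factor $x^{o(1)}$. They turn out to be as frequent as the large values of $\tau$.

\begin{thm}\label{thm:freq}
For each fixed $\alpha\in(0,\frac{50}{77})$, we have
\[\#\left\{n\le x:\omega^*(n)\ge2^{\alpha\log x/\log\log x}\right\}=x^{1-\alpha+o(1)}\qquad(x\to\infty).\]
Under GRH, the same holds for each fixed $\alpha\in(0,\frac23)$.
\end{thm}

The status of GRH affects how these results should be read. Pintz \cite{Pin} reports the announcement of a formally verified proof of the Riemann Hypothesis, and a recent preprint of Granville \cite{Gra} uses GRH as a theorem. We have not examined the proofs in question, and so we mark every use of GRH. Once GRH is accepted, the bound to beat is \eqref{eq:FP2}, which is stronger than \eqref{eq:main1}. Our gain is then \eqref{eq:main2}, where the $o(1)$ becomes an explicit positive secondary term, together with the counts in both theorems. We do not improve the leading constant $\log\Phi$, and we do not prove the Adleman--Pomerance--Rumely conjecture. Proposition \ref{prop:barrier} identifies the obstacle. The statements made without GRH rest only on classical estimates.

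Most of the work goes into \eqref{eq:main1}. Fan and Pollack derive \eqref{eq:FP1} from a theorem of Harman \cite{Har08} on primes in progressions to smooth moduli below $x^{0.4736}$. We replace it with Proposition \ref{prop:AP}, which has the exponent $25/52=0.4807\ldots$ and applies to almost all moduli in a very sparse family. Because of the averaging, a bound $x^{1+o(1)}$ for a sum over characters is enough. Baker \cite{Bak}, following an argument of Iwaniec \cite{Iwa}, proved and exploited such a bound for the primes themselves, with families of about $x^{9/20}$ characters. To get past $9/20$ we work with a minorant for the primes, as in Harman's sieve \cite{HarBook}. We build the minorant from Linnik's identity rather than Buchstab's; for earlier uses of Linnik's identity in related settings, see Heath-Brown \cite{HB} and Ford and Maynard \cite{FM}.

\section{Counting in Prachar's argument: Proof of Theorems \ref{thm:main} and \ref{thm:freq}}\label{sec:prachar}
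We write $\pi(x;d,a)$ for the number of primes $p\le x$ in the class $a\bmod d$, and we put $H(t):=-t\log t-(1-t)\log(1-t)$. Prachar's pigeonhole argument will be used in the following form.

\begin{lem}\label{lem:prachar}
Let $\Dd$ be a nonempty set of divisors of $k$, and let $S,\xi>0$. Suppose that for each $d\in\Dd$ there are at least $\xi S$ positive integers $s\le S$ with $ds+1$ prime. Then $\omega^*(ks)\ge\frac12\xi\,\#\Dd$ for at least $\frac12\xi S$ positive integers $s\le S$.
\end{lem}

\begin{proof}
Let $N(s)$ count the $d\in\Dd$ with $ds+1$ prime, so that $N(s)\le\omega^*(ks)$. We have $\sum_{s\le S}N(s)\ge\xi S\,\#\Dd$. The terms below $\frac12\xi\,\#\Dd$ contribute at most $\frac12\xi S\,\#\Dd$, and no term exceeds $\#\Dd$.
\end{proof}

We begin with \eqref{eq:main2}, for which we use the proportions found in \cite{FP} and keep track of the secondary term. Assume GRH, and put
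\[\ell:=\log\log x,\qquad\rho:=\Phi^{-2},\qquad L:=\frac{1-\ell^{-3}}{1+\rho}\log x,\qquad k:=\prod_{p\le L}p,\qquad R:=\pi(L).\]
Among the divisors $d$ of $k$ with exactly $\lfloor\rho R\rfloor$ prime factors, the mean of $\log d$ is at most $\rho\log k$. Let $\Dd$ consist of those with $d\le ek^\rho$. By Markov's inequality, they make up a proportion $\gg1/\log x$. Since $1-\rho=\Phi^{-1}$, we have $H(\rho)=(1+\rho)\log\Phi$. Stirling's formula and the prime number theorem now give
\begin{equation}\label{eq:sizeD}
\log\#\Dd=RH(\rho)+O(\ell)=\log\Phi\cdot\frac{\log x}{\ell-1-\log(1+\rho)+O(1/\ell)}.
\end{equation}
Take $S:=ek^\rho(\log x)^5$. As $\log k=L+O(L/\ell^4)$, we have $kS\le x$ and $S=x^{\rho/(1+\rho)+o(1)}$. For $d\in\Dd$, GRH yields (see \cite[Corollary 13.8]{MV})
\begin{equation}\label{eq:GRH}
\pi(dS;d,1)=\frac{\Li(dS)}{\varphi(d)}+O\big(\sqrt{dS}\log x\big)\gg\frac{S}{\log x}.
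\end{equation}
By Lemma \ref{lem:prachar}, there are $x^{\rho/(1+\rho)+o(1)}$ integers $n\le x$ with $\omega^*(n)\gg\#\Dd/\log x$. Since $\rho/(1+\rho)=0.2763\ldots$ and $1+\log(1+\rho)=1.323507\ldots$, the second half of Theorem \ref{thm:main} follows from \eqref{eq:sizeD}.

Without GRH we rely on the next proposition, which is proved in \S\S\ref{sec:minorant}--\ref{sec:average}.

\begin{prop}\label{prop:AP}
Fix $\theta\in(0,\frac{25}{52})$ and $\epsilon\in(0,1)$. Put $y:=(\log x)^{1+\epsilon}$ and $J:=\lfloor\theta\log x/\log y\rfloor$, and let $\Pp$ be the set of primes in $(y/2,y]$. Let $d$ be the product of a uniformly random $J$-element subset of $\Pp$. Then, with probability $1-o(1)$ as $x\to\infty$,
\begin{equation}\label{eq:AP}
\pi(2x;d,a)\ge\frac{x}{10\,\varphi(d)\log x}\qquad\text{for all $a$ coprime to $d$}.
\end{equation}
\end{prop}

Under GRH the conclusion holds for every $\theta<\frac12$, by the estimate used in \eqref{eq:GRH}. Let $\theta$ be any exponent for which it holds, and fix $u>\theta$. Every $d$ in the proposition has size $x^{\theta+o(1)}$. So there is a $D=x^{\theta+o(1)}$ such that, with probability $\gg1/\log x$, the modulus $d$ lies in $[D,2D)$ and satisfies \eqref{eq:AP}. Put $K:=\lfloor u\log x/\log y\rfloor$. Averaging over the products of $K$ distinct primes from $\Pp$, we find one such product $k\le x^u$ that has $\gg\binom KJ/\log x$ divisors of this kind. Lemma \ref{lem:prachar}, with $S=2x/D$ and $\xi\asymp1/\log x$, supplies $x^{1-\theta+o(1)}$ integers $n\le x^{u+1-\theta+o(1)}$ with
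\[\log\omega^*(n)\ge\log\binom KJ-O(\log\log x)=\left(\frac{uH(\theta/u)}{1+\epsilon}+o(1)\right)\frac{\log x}{\log\log x}.\]
Now take $x=X^{(1-\epsilon)/(u+1-\theta)}$ with $\epsilon$ small. For every fixed $\eta>0$ and all large $X$, we obtain
\begin{equation}\label{eq:general}
\#\left\{n\le X:\log\omega^*(n)\ge\left(\frac{uH(\theta/u)}{u+1-\theta}-\eta\right)\frac{\log X}{\log\log X}\right\}\ge X^{\frac{1-\theta}{u+1-\theta}-\eta}.
\end{equation}
Choose $u=8\theta/3$ and let $\theta$ approach $25/52$. The two fractions involving $u$ in \eqref{eq:general} tend to
\[\tfrac{200}{281}H(\tfrac38)=0.470863\ldots\qquad\text{and}\qquad\tfrac{81}{281}=0.2882\ldots.\]
As $0.6793\log2=0.470854\ldots$, this proves the first half of Theorem \ref{thm:main}.

For the lower bound in Theorem \ref{thm:freq}, apply \eqref{eq:general} with $u=2\theta$ and with $2\theta/(1+\theta)$ slightly larger than $\alpha$. This is possible in the stated ranges. The upper bound follows from the known estimate (compare \cite{Nor})
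\begin{equation}\label{eq:tau}
\#\left\{n\le x:\tau(n)\ge2^{\alpha\log x/\log\log x}\right\}\le x^{1-\alpha+o(1)},
\end{equation}
whose proof is short. Define $t$ by $2^t=(\log x)^{1-\epsilon}$. Then
\[\sum_{n\le x}\tau(n)^t\le x\prod_{p\le x}\sum_{j\ge0}(j+1)^tp^{-j}=x^{1+o(1)},\]
because each factor is $\exp(O(t\log t))$, and is at most $\exp(2^{t+1}/p)$ when $p>2^{t+1}$. Hence the count in \eqref{eq:tau} is at most $x^{1-(1-\epsilon)\alpha+o(1)}$, for every fixed $\epsilon\in(0,1)$.

\section{Weights for a prime minorant}\label{sec:minorant}
This section is combinatorial. We list the shapes of factorization that will resist our character sum estimates, we construct a weight that cancels them, and we bound the cost of doing so.

Let $\alpha=(\alpha_i)_{i\in I}$ be a finite vector of nonnegative reals. For $S\subseteq I$ write $\alpha_S:=\sum_{i\in S}\alpha_i$, and likewise for other vectors. Call $\alpha$ \emph{generic} if no $\alpha_S$ equals $\alpha_I/2$. In that case $S$ is \emph{short} if $\alpha_S<\alpha_I/2$, and \emph{long} otherwise. An index $i$ is \emph{active} if adjoining it makes some short set long, and \emph{idle} otherwise. Whether a set is short or long, which we call its status, depends only on its active elements. (This is the setting of weighted majority games, where idle indices are known as dummies.)

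A partition $m$ of an odd integer is a generic vector. We write partitions multiplicatively, so that $3\,2^21^2=(3,2,2,1,1)$, and we let $a(m)$ be the product of the factorials of the multiplicities. We say that $\alpha$ has \emph{type} $m$ if its active indices can be matched with the parts of $m$ so that short sets correspond to short sets, and long to long. Put
\[\Bb:=\{1^5,\ 1^7,\ 2^31^3,\ 2^21^5,\ 2\,1^7,\ 1^9,\ 2^41^3,\ 2^31^5,\ 2^21^7,\ 2\,1^9,\ 1^{11}\}.\]

\begin{lem}\label{lem:types}
Let $\alpha$ be generic. Suppose that there are reals $U>0$ and $v_i\ge0$ $(i\in I)$ with
\[v_S\le U\ \text{ for all short $S$},\qquad v_i\le U/2\ \text{ for all active $i$},\qquad v_I>13U/6.\]
Then $\alpha$ has a type belonging to $\Bb$.
\end{lem}

\begin{proof}
Scale so that $U=6$. Short sets have $v_S\le6$, so long sets have $v_S>7$. Thus two sets have the same status whenever their $v$-weights differ by at most $1$. In particular, $1<v_i\le3$ for active $i$. Call an active index \emph{light} if $v_i\le2$ and \emph{heavy} otherwise. Exchanging two indices of the same kind preserves status.

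Suppose that only one kind occurs, or that $v_h-v_l\le1$ for some heavy $h$ and light $l$. Then status depends only on the number of active elements, and the type is $1^n$ with $n$ odd.

Otherwise $|v_h-v_l-v_{l'}|<1$ whenever $h$ is heavy and $l,l'$ are light. Give heavy indices the value $2$ and light indices the value $1$. Status then depends only on the total value of a set. The dependence is monotone, since a total that is not maximal can be raised by $1$ by adjoining a light index or by exchanging a light index for a heavy one, and both moves increase $v_S$. Complementation reverses status, so the type is $2^b1^c$ with $n=2b+c$ odd.

In both cases $n\le11$, because a short set of total value $(n-1)/2>0$ has $(n-1)/2<v_S\le6$. If $c=1$, then either $b$ is even and the type is also $1^{b+1}$, or $b$ is odd and the light index is idle, which is absurd. So we may assume that the type is $1^n$ or that $c\ge3$. A set of at most two active indices has $v_S\le6$ and is therefore short. This rules out $1$, $1^3$, $2\,1^3$ and $2^21^3$. Finally, in type $2\,1^5$, any three light indices together with all the idle ones form a short set. Hence $v_I\le3+\frac53\cdot6=13$, contrary to hypothesis. The remaining types are those in $\Bb$.
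\end{proof}

Let $\Mm$ be the following set of eleven partitions, with the positive coefficients $c_m$ shown:
\[\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccccccccc}
m&1^5&1^7&3\,2^21^2&3\,2\,1^4&2\,1^7&1^9&2^41^3&2^31^5&2^21^7&2\,1^9&1^{11}\\\hline
c_m&\frac15&\frac17&\frac43&\frac5{18}&\frac5{108}&\frac1{144}&\frac43&\frac{53}{36}&\frac{91}{216}&\frac{11}{216}&\frac7{2376}
\end{array}\]
These are distinct types: they are distinguished by the number of parts and the least cardinality of a long set. For generic $\alpha$, define
\[F(\alpha):=\begin{cases}1&\text{if $\alpha$ has just one entry},\\-c_m\,a(m)&\text{if $\alpha$ has no idle index and has type $m\in\Mm$},\\0&\text{otherwise}.\end{cases}\]
For a permutation $\sigma$ of $I$, let $\alpha/\sigma$ be the vector of the sums $\alpha_C$ over the cycles $C$ of $\sigma$. Put
\[\widehat F(\alpha):=\sum_\sigma\sgn(\sigma)F(\alpha/\sigma).\]

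\begin{lem}\label{lem:cancel}
If $\alpha$ has a type belonging to $\Bb$, then $\widehat F(\alpha)=0$.
\end{lem}

\begin{proof}
Let $\alpha$ have type $m$, with $k$ active and $j$ idle indices. If some cycle of $\sigma$ consists of idle indices, then $F(\alpha/\sigma)=0$. Every other $\sigma$ arises by inserting the idle indices, one at a time, into the cycles of a permutation of the active indices. Each insertion changes the sign and leaves $F$ unchanged. Hence $\widehat F(\alpha)=(-1)^jk(k+1)\cdots(k+j-1)\widehat F(m)$, and it suffices to show that $\widehat F(m)=0$ for $m\in\Bb$.

We need the partitions of $5,7,9,11$ that have no idle index and whose type lies in $\Mm$. Apart from the members of $\Mm$, they are
\[2^41\text{ and }3\,2^4\ (\text{type }1^5),\qquad4\,3\,2\,1^2\ (\text{type }3\,2^21^2),\qquad4\,3\,1^4\ (\text{type }3\,2\,1^4).\]
Indeed, counting parts and long pairs, triples and quadruples eliminates every other candidate except $3^22\,1^3$. That partition is symmetric in the two members of its long pair, whereas $3\,2\,1^4$ is not. In particular, $\widehat F(1^5)=4!-5!/5=0$ and $\widehat F(1^7)=6!-7!/7=0$.

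For the other types, let $Z_1,Z_2,\dots$ be indeterminates, and define $P_j$ by $\sum P_jt^j=\log(1+\sum Z_jt^j)$. In the series for the logarithm, the coefficient $(-1)^{j-1}/j$ is $1/j!$ times the sum of the signs of the cyclic permutations of $j$ objects. Expanding each $P_j$ therefore gives, for odd $n$,
\begin{equation}\label{eq:formal}
\sum_{m\vdash n}\frac{F(m)}{a(m)}\prod_iP_{m_i}=\sum_{m\vdash n}\frac{\widehat F(m)}{a(m)}\prod_iZ_{m_i}.
\end{equation}
It is enough to show that for $n=9$ and $n=11$ the left side vanishes when $Z_j=0$ for all $j\ge3$. By homogeneity we may take $Z_1=1$ and $Z_2=b+\frac12$. Then
\begin{gather*}
P_1=1,\qquad P_2=b,\qquad P_3=-b-\tfrac16,\qquad P_4=-\tfrac12b^2+\tfrac12b+\tfrac18,\\
P_9=b^4-\tfrac43b^3-\tfrac12b^2+\tfrac1{144},\qquad P_{11}=-b^5+\tfrac52b^4+\tfrac12b^3-\tfrac14b^2-\tfrac1{16}b-\tfrac1{352}.
\end{gather*}
The required vanishing amounts to the identities
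\begin{align*}
P_9&=b^4+\tfrac43b^2P_3+\tfrac5{18}bP_3+\tfrac5{108}b+\tfrac1{144},\\
P_{11}&=b^4P_3+\tfrac83bP_3P_4+\tfrac5{18}P_3P_4+\tfrac43b^4+\tfrac{53}{36}b^3+\tfrac{91}{216}b^2+\tfrac{11}{216}b+\tfrac7{2376},
\end{align*}
and both are confirmed by expanding the right sides.
\end{proof}

For $m\in\Mm$ with $k$ parts, let $\Delta_m$ be the set of $\alpha\in(0,\infty)^k$ with $\alpha_I=52$ and with $\alpha_S\le25$ for every $S$ that is short for $m$. Put
\[E_m:=52\int_{\Delta_m}\frac{d\alpha_1\cdots d\alpha_{k-1}}{\alpha_1\cdots\alpha_k}.\]

\begin{lem}\label{lem:loss}
We have $\sum_{m\in\Mm}c_mE_m\le0.896$.
\end{lem}

\begin{proof}
Let $m_I=n=2j+1$, and substitute $\alpha=2m+(26-n)v$. On $\Delta_m$ we then have $v_I=2$, and $v_S\le1$ whenever $m_S=j$. At the cost of a factor $a(m)$, we may suppose that $v$ is nonincreasing on each group of equal parts.

Table \ref{tab} lists sets $S_t$ with $m_{S_t}=j$, as many as there are groups. Each set takes the first indices of every group. The table also gives multipliers $\mu_t$, with sum $n$, such that the vector $w:=\sum_t\mu_t\mathbf1_{S_t}-j\mathbf1_I$ has sum zero on each group. By partial summation,
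\begin{equation}\label{eq:simplex}
\sum_t\mu_t\left(\tfrac12v_I-v_{S_t}\right)+\sum_{i:\,m_i=m_{i+1}}(w_1+\dots+w_i)(v_i-v_{i+1})=\tfrac12v_I.
\end{equation}
The $k$ linear forms $\frac12v_I-v_{S_t}$ and $v_i-v_{i+1}$ occurring here are nonnegative on our region. Their determinant reduces to one of order at most $3$, and equals $\pm\frac12$ in each case. So the region lies in a simplex $\Sigma_m$ in the hyperplane $v_I=2$, of volume $1/((k-1)!\,G_m)$, where $G_m$ is the product of the $k$ coefficients in \eqref{eq:simplex}. With $C_m:=(k-1)!\,G_m/a(m)$, it follows that
\begin{equation}\label{eq:Em}
E_m\le\frac{52\,(26-n)^{k-1}}{C_m\Pi_m},
\end{equation}
provided that $\prod\alpha_i\ge\Pi_m$ on $\Delta_m$, or that the mean of $1/\prod\alpha_i$ over $\Sigma_m$ is at most $1/\Pi_m$.

\begin{table}[ht]
\footnotesize\renewcommand{\arraystretch}{1.25}
\[\begin{array}{l|l|l|r|r|c}
m&S_t\ (\mu_t)&w_1+\dots+w_i&C_m&\Pi_m&c_mE_m\le\\\hline
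1^5&1^2\,(5)&3,6,4,2&144&93000&0.152\\
1^7&1^3\,(7)&4,8,12,9,6,3&62208&139920&0.041\\
3\,2^21^2&3\,1\,(4),\ 2^2\,(3),\ 2\,1^2\,(2)&1;\ 2&288&33800&0.595\\
3\,2\,1^4&3\,1\,(4),\ 2\,1^2\,(4),\ 1^4\,(1)&5,6,3&7200&127000&0.023\\
2\,1^7&2\,1^2\,(4),\ 1^4\,(5)&5,10,11,12,8,4&4224000&14112&0.017\\
1^9&1^4\,(9)&5,10,15,20,16,12,8,4&92160000&14112&0.002\\
2^41^3&2^21\,(9),\ 2\,1^3\,(2)&6,10,5;\ 6,3&486000&46208&0.036\\
2^31^5&2^21\,(4),\ 2\,1^3\,(7)&6,5;\ 6,8,10,5&14112000&46208&0.021\\
2^21^7&2\,1^3\,(10),\ 1^5\,(1)&5;\ 6,12,18,14,10,5&181440000&46208&0.007\\
2\,1^9&2\,1^3\,(5),\ 1^5\,(6)&6,12,18,19,20,15,10,5&11080800000&46208&0.001\\
1^{11}&1^5\,(11)&6,12,18,24,30,25,20,15,10,5&349920000000&46208&0.001
\end{array}\]
\caption{Data for Lemma \ref{lem:loss}.}\label{tab}
\end{table}

It remains to justify the values $\Pi_m$. Suppose first that all parts of $m$ are $1$ or $2$. On $\Delta_m$ we have $v_S\ge1$ whenever $m_S=j+1$. Removing a part $1$ from such a set, or exchanging a part $2$ for a part $1$, shows that every $v_i\ge0$. Each index lies in a set with $m_S=j$, so also $v_i\le1$. By concavity of the logarithm,
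\[\prod_i\alpha_i\ge2^n\prod_i\left(1+\tfrac{26-n}{4}v_i\right)\ge2^n\left(1+\tfrac{26-n}{4}\right)^2.\]
This equals $14112$ for $n=9$ and $46208$ for $n=11$. For $m=1^7$, averaging over the triples containing $i$ gives $v_i\le\frac12$, whence $\prod\alpha_i\ge2^7(1+\frac{19}4)^4>139920$.

For the other three entries we estimate the mean. If $g_1,\dots,g_k>0$, the mean of $(\sum\lambda_tg_t)^{-k}$ over the standard simplex $\{\lambda_t\ge0,\ \sum\lambda_t=1\}$ is $1/(g_1\cdots g_k)$; this is Feynman's formula. Since $(\prod\alpha_i)^{1/k}$ is concave, we may take for $\Pi_m$ any lower bound for the geometric mean of the values of $\prod\alpha_i$ at the vertices of $\Sigma_m$. Below are the vertices $v$, written as digit strings to be rescaled to sum $2$, and lower bounds for these values:
\[\begin{array}{l|rrrrrr}
1^5&11111&21111&33222&22211&11110\\
&121600&104900&113900&102600&48800\\\hline
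3\,2^21^2&11000&21100&21111&11110&22211\\
&7728&14375&95200&47570&88500\\\hline
3\,2\,1^4&221111&311111&110000&322111&422211&211110\\
&276500&236000&7728&242400&230000&151000
\end{array}\]
The geometric means exceed $93000$, $33800$ and $127000$, respectively. Now \eqref{eq:Em} gives the last column of Table \ref{tab}, which sums to $0.896$.
\end{proof}

\section{Averaging over the modulus: Proof of Proposition \ref{prop:AP}}\label{sec:average}
Fix $\delta\in(0,\frac1{200})$ with $\theta+6\delta<\frac{25}{52}$, and put
\[\theta_1:=\theta+4\delta,\qquad Q:=x^\delta,\qquad z:=x^{1/100}.\]
Implied constants may depend on $\theta$, $\epsilon$ and $\delta$. Fix smooth functions $V,h\colon\mathbb R\to[0,1]$ such that $V$ is supported in $[1,2]$ with $\int V>0.99$, while $h=0$ on $[\frac{25}{52},\frac{27}{52}]$ and $h=1$ outside $(\frac{25}{52}-\delta,\frac{27}{52}+\delta)$. For a tuple $\mathbf n=(n_1,\dots,n_k)$ of reals exceeding $1$, let $\alpha(\mathbf n)$ have the entries $\log n_i/\log(n_1\cdots n_k)$, and set
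\[W(\mathbf n):=V\Big(\frac{n_1\cdots n_k}{x}\Big)F(\alpha(\mathbf n))\prod_Sh(\alpha(\mathbf n)_S),\qquad\widehat W(\mathbf n):=\sum_\sigma\sgn(\sigma)W(\mathbf n/\sigma).\]
Here $\mathbf n/\sigma$ is formed by multiplying the entries in each cycle, and $W:=0$ when $\alpha(\mathbf n)$ is not generic. The function $F$ is locally constant on generic vectors, and the product over $S$ vanishes near all other vectors. So $W$ and $\widehat W$ are smooth functions of the $\log n_i$, and each of their derivatives is bounded uniformly in $x$. By Lemma \ref{lem:cancel},
\begin{equation}\label{eq:vanish}
\widehat W(\mathbf n)=0\quad\text{if $\alpha(\mathbf n)$ has a type in $\Bb$ and no subset sum in $(\tfrac{25}{52}-\delta,\tfrac{27}{52}+\delta)$}.
\end{equation}

Let $Y$ be the indicator function of the integers $n>1$ with no prime factor up to $z$, and put $\kappa(n):=Y(n)\Lambda(n)/\log n$, with $\kappa(1):=0$. Our minorant is
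\begin{equation}\label{eq:nu1}
\nu(n):=\sum_{k\ge1}\frac1{k!}\sum_{n_1\cdots n_k=n}W(\mathbf n)\kappa(n_1)\cdots\kappa(n_k).
\end{equation}
Taking the logarithm of the Euler product over $p>z$ gives Linnik's identity $\kappa=\sum_{j\ge1}(-1)^{j-1}Y^{*j}/j$. Exactly as in \eqref{eq:formal}, it yields, for large $x$,
\begin{equation}\label{eq:nu2}
\nu(n)=\sum_{k\le100}\frac1{k!}\sum_{n_1\cdots n_k=n}\widehat W(\mathbf n)Y(n_1)\cdots Y(n_k).
\end{equation}
The terms of \eqref{eq:nu1} with $k\ge2$ are nonpositive, so $\nu\le\kappa$. They vanish unless $k\le11$ and every index is active, which forces each $n_i>x^{1/26}$. The parts of a given $m\in\Mm$ can be arranged in $k!/a(m)$ ways. So the prime number theorem and Lemma \ref{lem:loss} give, for large $x$,
\begin{equation}\label{eq:mass}
\sum_n\nu(n)\ge\Big(1-\sum_{m\in\Mm}c_mE_m+o(1)\Big)\frac{x}{\log x}\int V>0.102\,\frac{x}{\log x}.
\end{equation}

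Write $\nu(\chi):=\sum_n\nu(n)\chi(n)$. Given a squarefree $r\le x^\theta$ with no prime factor above $y$, let $\Xx_r$ be the set of nonprincipal primitive characters with conductor $r'q$, where $r'\mid r$, $q\le Q$ and $\gcd(q,r)=1$. The main estimate is the following.

\begin{prop}\label{prop:border}
Uniformly in $r$, we have $\sum_{\chi\in\Xx_r}|\nu(\chi)|\le x^{1+o(1)}$.
\end{prop}

We first deduce Proposition \ref{prop:AP}. The support of $\nu$ consists of integers in $[x,2x]$ coprime to $d$, and there are $O(x^{1/2})$ proper prime powers up to $2x$. By \eqref{eq:mass}, orthogonality and Markov's inequality, it suffices to show that
\begin{equation}\label{eq:expect}
\mathbb E\sum_{f\mid d,\ f>1}\ \sideset{}{^*}\sum_{\chi\bmod f}|\nu(\chi)|\ll\frac{x}{(\log x)^3},
\end{equation}
where the star restricts the sum to primitive characters. For large $x$ we have $2J/\#\Pp\le y^{-\epsilon/3}$, and therefore $\mathbb P(f\mid d)\le f^{-\epsilon/3}$.

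Consider first the conductors $f\le Q$. In \eqref{eq:nu1}, fix $n_2,\dots,n_k$ and put $X:=2x/(n_2\cdots n_k)$. We may assume that $X>x^{1/26}$, so that $Q\le X^{1/6}$. By partial summation, the sum over $n_1$ in $\nu(\chi)$ is $\ll\max_{t\le X}|\psi(t,\chi)|+X^{1/2}$, where $\psi(t,\chi):=\sum_{n\le t}\Lambda(n)\chi(n)$. Vaughan's mean value theorem \cite[Chapter 28]{Dav} states that
\[\sum_{f\le Q}\ \sideset{}{^*}\sum_{\chi\bmod f}\max_{t\le X}|\psi(t,\chi)|\ll(X+X^{5/6}Q+X^{1/2}Q^2)(\log QX)^4.\]
Since $\sum_{n\le2x}\kappa(n)/n\ll1$, the conductors with $(\log x)^{21/\epsilon}<f\le Q$ contribute $O(x(\log x)^{4-7})$ to \eqref{eq:expect}. The Siegel--Walfisz theorem handles the smaller conductors.

For $f>Q$, draw the primes of $d$ one at a time, and divide them into $\lceil1/\delta\rceil$ consecutive blocks of nearly equal length. The product $d_b$ of each block is at most $Q$. If $f\mid d$ and $f>Q$, then $q:=\gcd(f,d_b)>x^{\delta^2/2}$ for some $b$. Fix $b$, and condition on $r:=d/d_b$. At least half of $\Pp$ remains available to $d_b$, so any given $q>x^{\delta^2/2}$ divides $d_b$ with conditional probability at most $q^{-\epsilon/3}\le x^{-\epsilon\delta^2/6}$. By Proposition \ref{prop:border}, these conductors contribute at most $x^{1-\epsilon\delta^2/6+o(1)}$. This proves \eqref{eq:expect}.

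For Proposition \ref{prop:border} we need three standard estimates, adapted to $\Xx_r$. The second comes from Huxley's subdivision argument \cite{Hux}.

\begin{lem}\label{lem:large}
Let $D(\chi)=\sum_{n\le N}c_n\chi(n)$, where $N\ge1$ and $\sum|c_n|^2\le1$. Suppose that $|D(\chi)|^2\ge A>0$ on a set $\Ww\subseteq\Xx_r$. Then
\begin{equation}\label{eq:large}
\#\Ww\le x^{o(1)}\,\frac{N+x^{\theta_1}}{A}\qquad\text{and}\qquad\#\Ww\le x^{o(1)}\left(\frac NA+\frac{x^{\theta_1}N}{A^3}\right).
\end{equation}
Moreover, for all $N\ge1$ and all real $t$,
\begin{equation}\label{eq:fourth}
\sum_{\chi\in\Xx_r}\Big|\sum_{N\le n<2N}\chi(n)n^{-1/2+it}\Big|^4\le x^{\theta_1+o(1)}(1+|t|)^4.
\end{equation}
\end{lem}

\begin{proof}
For fixed $r'\mid r$, distinct fractions with denominators $r'q$, $q\le Q$, differ by at least $1/(rQ^2)$. The large sieve \cite[Chapter 27]{Dav} therefore gives $\#\Ww\ll\tau(r)(N+rQ^2)/A$. This proves the first bound in \eqref{eq:large}. It also proves the second if $A\le Q(\log x)^2$.

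For larger $A$, let $r_1$ be the greatest divisor of $r$ not exceeding $A^2Q^{-2}(\log x)^{-4}$. Then $r/r_1\le1+ryQ^2(\log x)^4/A^2$. Divide $\Ww$ into at most $r/r_1$ classes $\Ww'$, according to the component of $\chi$ at the primes dividing $r/r_1$, and absorb that component into $c_n$. Within a class, the remaining components $\chi'$ are distinct primitive characters. If $\chi_1'\ne\chi_2'$, then $\chi_1'\overline{\chi_2'}$ is a nonprincipal character to a modulus at most $r_1Q^2$. The Hal\'asz--Montgomery inequality \cite[Chapter 1]{Mon} and the P\'olya--Vinogradov inequality give
\[A\,\#\Ww'\le\max_{\chi_1'}\sum_{\chi_2'}\Big|\sum_{n\le N}\chi_1'\overline{\chi_2'}(n)\Big|\le N+O\Big(\frac{A\,\#\Ww'}{\log x}\Big).\]
Thus $\#\Ww'\ll N/A$, and the second bound follows.

Finally, for every modulus $f$, every $M\ge1$ and every $\eta>0$, one has \cite{CS}
\[\sum_{\chi\bmod f,\ \chi\ne\chi_0}\Big|\sum_{n\le M}\chi(n)\Big|^4\ll_\eta f^{1+\eta}M^2.\]
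We obtain \eqref{eq:fourth} by partial summation, Minkowski's inequality, and summation over $f=r'q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:border}]
We treat each $k$ in \eqref{eq:nu2} separately, and begin by separating the variables. Let $g$ be a fixed smooth function that vanishes on $(0,\frac12]$ and equals $1$ on $[1,\infty)$. Write $P^+$ and $P^-$ for the greatest and least prime factor. For all $n\ge1$,
\[Y(n)=g(n/z)\sum_{le=n,\ P^+(e)\le z}\mu(e).\]
List the primes of $e$ in increasing order, and cut the list each time the running product exceeds $z$. This writes $e$ uniquely as a product of $O(1)$ factors $e_1,e_2,\ldots\le z^2$, which are linked only by the conditions $P^+(e_j)<P^-(e_{j+1})$. We remove each such condition, at the cost of a factor $O(\log x)$, by the formula
\[\mathbf1_{a<b}=\int_0^1e^{2\pi i(b-a)t}\sum_{1\le s\le z}e^{-2\pi ist}\,dt\qquad(a,b\in\mathbb N,\ a,b\le z).\]
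Do this for every $n_i$, and split all the new variables into dyadic ranges. Discard each box on which $\widehat W(\mathbf n)\prod g(n_i/z)$ vanishes identically. On any other box, Fourier inversion in the variables $\log n_i$, applied after a smooth localization, gives
\[\widehat W(\mathbf n)\prod_{j\le k}g(n_j/z)=x^{1/2}\int_{\mathbb R^k}G(\mathbf t)\prod_{j\le k}n_j^{-1/2+it_j}\,d\mathbf t,\qquad G(\mathbf t)\ll(1+|\mathbf t|)^{-3k}.\]
So it is enough to show, uniformly over the retained boxes, that
\begin{equation}\label{eq:goal}
\sum_{\chi\in\Xx_r}\prod_{i\in I}|D_i(\chi)|\le x^{1/2+o(1)},\qquad D_i(\chi):=\sum_{N_i\le n<2N_i}\frac{c_i(n)\chi(n)}{n^{1/2}}.
\end{equation}
Here $I$ indexes the new variables, $\#I\ll1$, $\prod N_i\asymp x$ and $|c_i(n)|\le1$. The factors arising from a variable $e_j$ have $N_i\le x^{1/50}$. Those arising from a variable $l$ have coefficients $n^{it}/(1+|t|)$ for some real $t$.

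Suppose that \eqref{eq:goal} fails along a sequence of $x$. Sort the characters dyadically by the sizes of the $\max(1,|D_i(\chi)|^2)$, and pass to a subsequence on which $I$ and its grouping into $n_1,\dots,n_k$ are fixed. Passing to a further subsequence, we obtain sets $\Ww\subseteq\Xx_r$ and constants $\alpha_i,w_i,\beta\ge0$ with
\[N_i=x^{\alpha_i+o(1)},\qquad\#\Ww=x^{\beta+o(1)},\qquad\max(1,|D_i(\chi)|^2)=x^{w_i+o(1)}\quad(\chi\in\Ww),\]
and
\begin{equation}\label{eq:fail}
\alpha_I=1,\qquad2\beta+w_I>1.
\end{equation}
For $S\subseteq I$, apply \eqref{eq:large} to the product of those $D_i$ with $i\in S$ and $w_i>0$. Its coefficients have square sum at most $x^{o(1)}$, and so
\begin{equation}\label{eq:expo}
\beta+w_S\le\max(\alpha_S,\theta_1),\qquad\beta+w_S\le\max(\alpha_S,\ \theta_1+\alpha_S-2w_S).
\end{equation}

Let $\alpha_S\le1-\theta_1$. The first inequality, applied to $I\setminus S$, gives $\beta+w_{I\setminus S}\le1-\alpha_S$. Then \eqref{eq:fail} forces $\beta+w_S>\alpha_S$, and \eqref{eq:expo} becomes
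\begin{equation}\label{eq:short}
\alpha_S<\beta+w_S\le\theta_1,\qquad\beta+3w_S\le\theta_1+\alpha_S.
\end{equation}
In particular, no $\alpha_S$ lies in $[\theta_1,1-\theta_1]$. Thus $\alpha$ is generic, and each active index has $\alpha_i>1-2\theta_1>\frac1{50}$. Active indices therefore come from variables $l$, and for them \eqref{eq:fourth} gives $\beta+2w_i\le\theta_1$. Put $U:=\frac{25}{52}-\beta$, which is positive by \eqref{eq:short} with $S=\emptyset$. For all short $S$ and all active $i$, we have shown that
\begin{equation}\label{eq:system}
w_S\le U,\qquad3w_S-\alpha_S\le U,\qquad w_i\le U/2,\qquad w_I>2U+\tfrac1{26}.
\end{equation}

We claim that $\alpha$ has a type in $\Bb$. If $U\le\frac3{13}$, this is Lemma \ref{lem:types} with $v=w$. If $U>\frac3{13}$, put $v_i:=\max(3w_i-\alpha_i,0)$. Subsets of short sets are short, so $v_S\le U$ for all short $S$. Also $v_I\ge3w_I-1>6U-\frac{23}{26}$. Let $i$ be active with $w_i>0$. The second bound of \eqref{eq:large}, applied to $D_i^2$, shows that
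\[\beta+6w_i\le\theta_1+2\alpha_i\qquad\text{or}\qquad\beta+2w_i\le2\alpha_i.\]
In the first case $v_i\le U/2$. In the second, $3w_i-\alpha_i\le2w_i-\beta/2\le\frac32U-\frac{25}{104}$. Hence every active index satisfies $v_i\le U/2+(U-\frac3{13})$. By \eqref{eq:system}, long sets have $w_S>U$, so any two active indices form a short set. Thus at most one active index has $v_i>U/2$. If there is one, lower that $v_i$ to $U/2$. We still have
\[v_I>6U-\tfrac{23}{26}-\left(U-\tfrac3{13}\right)=5U-\tfrac{17}{26}>\tfrac{13}6U,\]
and Lemma \ref{lem:types} proves the claim.

Each of $n_1,\dots,n_k$ is the product of one variable $l$ and some variables $e_j$, and the latter are idle. So, uniformly on the box, $\alpha(\mathbf n)$ tends to a vector that has the same type as $\alpha$ and has no subset sum in $[\theta_1,1-\theta_1]$. Since $\theta_1<\frac{25}{52}-\delta$, it follows from \eqref{eq:vanish} that $\widehat W(\mathbf n)\prod g(n_i/z)$ vanishes on the whole box once $x$ is large. But such boxes were discarded. This contradiction establishes \eqref{eq:goal}.
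\end{proof}

\section{Concluding remarks}
One might hope to pass $\log\Phi$ by choosing $n$ more cleverly, without knowing more about primes. We finish by showing that every construction meets a square-root barrier. For $0<\gamma<1$, let
\[\Aa_\gamma:=\{m\ge16:\omega(m)>\gamma\log m/\log\log m\},\]
where $\omega(m)$ counts the distinct primes dividing $m$. Since $\tau(m)\ge2^{\omega(m)}$, applying \eqref{eq:tau} in dyadic ranges shows that $\Aa_\gamma$ has at most $x^{1-\gamma+o(1)}$ elements up to $x$.

\begin{prop}\label{prop:barrier}
Fix $c\in(0,\log2)$, and put $\gamma:=-c/\log(1-e^{-c})$. As $n\to\infty$, the number of divisors of $n$ outside $\Aa_\gamma$ is at most $\exp((c+o(1))\log n/\log\log n)$.
\end{prop}

\begin{proof}
Let $\ell:=\log\log n$ and $\sigma:=c/\ell$. We use the identity
\begin{equation}\label{eq:jordan}
\sum_{m\mid n}m^\sigma\prod_{p\mid m}(1-p^{-\sigma})=n^\sigma.
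\end{equation}
In each product, the primes $p\le\log n/\ell^2$ together contribute at least $\exp(-o(\log n/\ell))$. Each larger prime contributes at least $1-e^{-c}+o(1)=e^{-c/\gamma+o(1)}$. If $m\notin\Aa_\gamma$ and $m>\exp(\log n/\ell^2)$, then $\omega(m)\le(\gamma+o(1))\log m/\ell$. The term of \eqref{eq:jordan} belonging to such an $m$ is therefore at least $\exp(-o(\log n/\ell))$. Hence there are at most $n^\sigma\exp(o(\log n/\ell))$ such divisors, and the smaller divisors are negligible in number.
\end{proof}

The exponent $\gamma$ increases with $c$. It equals $\frac12$ at $c=\log\Phi$ and tends to $1$ as $c\to\log2$. Consequently, any improvement of the leading constant in \eqref{eq:FP2} would give, for some $\gamma>\frac12$, infinitely many primes $p$ with $p-1\in\Aa_\gamma$. These primes would lie in an explicit set with only $x^{1-\gamma+o(1)}$ elements up to $x$. The Adleman--Pomerance--Rumely conjecture would give the same for every $\gamma<1$. Deleting all such primes changes each $\pi(x;d,a)$ by $o(\sqrt x)$, so the error term in \eqref{eq:GRH} cannot by itself detect them.

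\end{document}
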